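\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Non-expansive maps between sets of unitaries]{Must a non-expansive map onto a set of unitaries be linear?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\U^0(M)$ be the principal component of the set of unitaries of a unital JB$^*$-algebra $M$. We show that the following are equivalent:
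\begin{enumerate}[$(a)$]
\item $M$ has real rank zero;
\item For every unital JB$^*$-algebra $N$, every non-expansive map from $\U^0(M)$ into $\U^0(N)$ whose range is $\rho$-dense for some $\rho<\sqrt2$ is the restriction of a surjective real linear triple homomorphism from $M$ onto $N$;
\item Every non-expansive map from $\U^0(M)$ onto the unit circle has a real linear extension.
\end{enumerate}
The constant $\sqrt2$ is optimal for every $M$. Thus, for von Neumann algebras and JBW$^*$-algebras, the non-expansive surjections between sets of unitaries are exactly the algebraic quotient maps, and every non-expansive bijection is an isometry. The theorems of Hatori--Moln\'ar and Cueto-Avellaneda--Peralta for these algebras are the special case in which the map is assumed to be an isometry.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The Mazur--Ulam theorem recovers the affine structure of a real normed space from its metric, and a long line of research asks how little of the metric is needed. One way to economize is to shrink the domain. P. Mankiewicz \cite{Mank} showed that convex bodies are enough, and Tingley's problem \cite{Ting}, which asks the same of unit spheres, has recently received a positive solution \cite{OpenAI}.\smallskip

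For operator algebras a much smaller set will do. O. Hatori and L. Moln\'ar \cite[Corollary 3]{HatMol} proved that a surjective isometry between the unitary groups of two von Neumann algebras is the restriction of a real linear isometry. M. Cueto-Avellaneda and A.M. Peralta \cite[Theorem 3.9]{CuPe} obtained the same conclusion for JBW$^*$-algebras. For arbitrary unital C$^*$-algebras and JB$^*$-algebras the conclusion holds on the principal component, by results of Hatori \cite{Hat} and of Cueto-Avellaneda, Enami, Hirota, Miura and Peralta \cite{CEHMP}.\smallskip

A second way to economize is to keep only one of the two inequalities that define an isometry. A map $\Delta$ is \emph{non-expansive} if $\|\Delta(u)-\Delta(v)\|\le\|u-v\|$ for all $u,v$. A metric space is \emph{plastic} if each of its non-expansive self-bijections is an isometry \cite{NPW}. Unit balls of strictly convex spaces are plastic \cite{CKOW}, but there is a separable Banach space whose unit ball is not \cite{ColSad}. Plasticity of unit spheres is known for Hilbert spaces and some sequence spaces \cite{LevZav,Zav}. K.A. Kurik \cite{Kur} proved that a non-expansive map between unit balls which carries the sphere onto the sphere is a linear isometry. The closest precedent for operators is due to M. Mori and P. \v Semrl \cite{MorSem}, who characterized Wigner symmetries among the non-expansive maps on the set of rank-one projections of a Hilbert space.\smallskip

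This paper makes both economies at once. Non-expansive maps between sets of unitaries are plentiful, and they need not be linear: $u\mapsto e^{i\|u-\one\|}$ is an example. On the other hand, every quotient map of algebras induces a non-expansive surjection between the principal components. We show that in real rank zero there is a sharp gap between these two kinds of behaviour. The size of the range of $\Delta:\U^0(M)\to\U^0(N)$ will be measured by its \emph{covering radius}
$$\rho(\Delta)=\sup_{v\in\U^0(N)}\ \inf_{u\in\U^0(M)}\|v-\Delta(u)\|\in[0,2].$$

Our main result is Theorem \ref{t main}. Let $M$ and $N$ be unital JB$^*$-algebras, $M$ of real rank zero, and let $\Delta:\U^0(M)\to\U^0(N)$ be non-expansive with $\rho(\Delta)<\sqrt2$. Then $\Delta$ is surjective and
$$\Delta(u)=T\big(p\circ\Phi(u)+(\one-p)\circ\Phi(u)^*\big)\qquad(u\in\U^0(M)),$$
where $\Phi:M\to N$ is a surjective Jordan $^*$-homomorphism, $p\in N$ is a central projection and $T$ is a surjective linear isometry of $N$. No injectivity and no algebraic condition is imposed on $\Delta$. To our knowledge the result is new even for surjections between unitary groups of von Neumann algebras.\smallskip

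Both hypotheses are optimal. For every $M$ there is a non-linear example with $\rho(\Delta)=\sqrt2$ (Remark \ref{r optimal}). Every $M$ which is not of real rank zero admits a non-linear non-expansive map from $\U^0(M)$ onto the circle (Theorem \ref{t characterization}). As consequences, the non-expansive images of $\U^0(M)$ identify all quotients of an algebra $M$ of real rank zero (Corollary \ref{c quotients}), and the set of unitaries of every JBW$^*$-algebra is plastic (Corollary \ref{c plastic}).\smallskip

The proofs in \cite{HatMol,CuPe} rest on a Mazur--Ulam type reflection argument \cite{HHMM}, which needs an isometric inverse. We use a different method, in two stages. First, a non-expansive map satisfying $\Delta(-u)=-\Delta(u)$ is linear, whatever its range (Theorem \ref{t odd}). Second, a large range forces this identity. We construct a path whose image must push some spectrum across the point $-1$, in the spirit of spectral flow. The first such crossing produces a loop of length $2\pi$ which is mapped onto a great circle of a Hilbert sphere. This loop can be deformed, without changing its image, so as to pass through $-\one$.

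\subsection{Definitions and background}

Our references are \cite{HOS} and \cite{CR}. All algebras are non-zero. A \emph{JB$^*$-algebra} is a complex Jordan Banach algebra $M$ with an involution such that $\|U_a(a^*)\|=\|a\|^3$, where $U_a(x)=2(a\circ x)\circ a-a^2\circ x$. It is a \emph{JBW$^*$-algebra} if it is a dual Banach space. C$^*$-algebras and von Neumann algebras, with the product $a\circ b=\frac12(ab+ba)$, are the basic examples. We write $M_{sa}$ for the self-adjoint part, and
$$L(a,b)x=\{a,b,x\}=(a\circ b^*)\circ x+(x\circ b^*)\circ a-(a\circ x)\circ b^*$$
for the triple product. Surjective linear isometries between JB$^*$-algebras preserve the triple product \cite[Proposition 5.5]{Kaup}. Jordan $^*$-homomorphisms are contractive and have closed range, the injective ones are isometric, and quotients by closed ideals are JB$^*$-algebras (see \cite[\S 3.4]{HOS}, \cite[\S 3.4]{CR}).\smallskip

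Let $M$ be unital. An element $a$ is invertible exactly when $U_a$ is bijective, that is, when $x\mapsto\{a,x,a\}$ is bijective. The invertible elements form an open set on which inversion is continuous, and $U_a(b)$ is invertible if $a$ and $b$ are \cite[\S 4.1]{CR}. For invertible $x,y$ we have
\begin{equation}\label{eq Hua}
U_x\,U_{x^{-1}-y^{-1}}\,U_y=U_{x-y}.
\end{equation}
This is clear in associative algebras, and hence holds in all Jordan algebras by Macdonald's theorem with inverses \cite{McC}.\smallskip

An element $u$ is \emph{unitary} if it is invertible with inverse $u^*$, or equivalently if $L(u,u)$ is the identity map. The set of unitaries is denoted by $\U(M)$, and its connected component containing $\one$ by $\U^0(M)$. A unitary or self-adjoint element $a$ generates, with $\one$, a copy of $C(\sigma(a))$, where $\sigma(a)$ is its spectrum. Self-adjoint unitaries are called \emph{symmetries}. The set $\U^0(M)$ contains $e^{iM_{sa}}$ and is stable under multiplication by the unit circle $\TT$, so its real linear span is $M$. We shall use two classical theorems.
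\begin{enumerate}[$(i)$]
\item (Shirshov--Cohn; \cite[Theorem 7.2.5]{HOS}, \cite{Wri}) The JB$^*$-subalgebra generated by $\one$ and two self-adjoint elements is isometrically Jordan $^*$-isomorphic to a unital Jordan $^*$-subalgebra of some $B(H)$.
\item (Russo--Dye--Wright--Youngson; \cite{WriYou}, \cite[Corollary 3.4.7]{CR}) The closed unit ball of $M$ is the closed convex hull of $e^{iM_{sa}}$.
\end{enumerate}

A projection $p$ gives the Peirce decomposition $M=M_2\oplus M_1\oplus M_0$, where $M_j=\{x:p\circ x=\frac j2x\}$. It is central exactly when $M_1=\{0\}$, and then $M$ is the $\ell_\infty$-sum of the ideals $M_2$ and $M_0$.\smallskip

Following \cite{BroPed}, we say that $M$ has \emph{real rank zero} if the invertible self-adjoint elements are dense in $M_{sa}$. In that case the self-adjoint elements with finite spectrum are dense too. Indeed, successive small perturbations remove the points of any finite grid from the spectrum, and a step function can then be applied. Every JBW$^*$-algebra has real rank zero by the spectral theorem, and satisfies $\U(M)=\U^0(M)$ \cite[Remark 3.2]{CuPe}.\smallskip

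A \emph{state} of $M$ is a norm-one functional $\omega$ with $\omega(\one)=1$. It defines a positive semidefinite real bilinear form $\re\omega(a\circ b^*)$, and hence a real Hilbert space $H_\omega$. We write $[a]$ for the class of $a$ in $H_\omega$. The map $a\mapsto[a]$ is contractive and sends unitaries to unit vectors, and these maps together separate the points of $M$. For a unitary $u$ and $\lambda\in\TT$ we have $\omega(u)=\lambda$ if and only if $[u]=[\lambda\one]$. By the Hahn--Banach theorem, each $\lambda\in\sigma(u)$ equals $\omega(u)$ for some state $\omega$.\smallskip

The angle between unit vectors of a real Hilbert space is denoted by $\angle$. We shall use two elementary facts.
\begin{enumerate}[(H1)]
\item If a curve $\gamma$ on the unit sphere, defined on $[0,\pi]$, is $1$-Lipschitz for $\angle$ and $\gamma(\pi)=-\gamma(0)$, then $\gamma(t)=\cos t\,\gamma(0)+\sin t\,\gamma(\pi/2)$.
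\item If $\xi,\eta$ are orthogonal unit vectors, then $(\xi+\eta)/\sqrt2$ is the only unit vector at angle at most $\pi/4$ from both.
\end{enumerate}

\section{Unitaries in JB$^*$-algebras and great circles}

Throughout this section $M$ is a unital JB$^*$-algebra. We begin with a known result.

\begin{lemma}\label{l isotope}{\rm(\cite[Lemma 4.2.41 and Theorem 4.2.28]{CR}; see \cite[Lemma 2.1]{CuPe})}
For $u\in\U(M)$, the Banach space $M$ with the product $\{x,u,y\}$ and the involution $\{u,x,u\}$ is a JB$^*$-algebra $M(u)$ with unit $u$. It has the same triple product as $M$, and therefore the same unitaries and the same invertible elements. Moreover, $U_u$ is a surjective linear isometry of $M$.
\end{lemma}

It is convenient to replace the norm distance by
$$d(u,v)=2\arcsin\tfrac12\|u-v\|\in[0,\pi]\qquad(u,v\in\U(M)).$$
A map is non-expansive for $d$ if and only if it is non-expansive for the norm, and the norm distance $\sqrt2$ corresponds to $d=\pi/2$. By the functional calculus, $d(\one,v)$ is the largest $|\varphi|\le\pi$ such that $e^{i\varphi}\in\sigma(v)$. Also, $d(e^{ia},e^{ib})\le\|a-b\|$ when $a,b$ are self-adjoint elements of an associative JB$^*$-subalgebra.

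\begin{lemma}\label{l metric}
The following statements hold:
\begin{enumerate}[$(a)$]
\item $d$ is a metric, and $\angle([u],[v])\le d(u,v)$ in $H_\omega$ for every state $\omega$.
\item $d(u,v)<\pi$ if and only if $u+v$ is invertible. In this case $u$ and $v$ are joined in $\U(M)$ by a path of $d$-length $d(u,v)$.
\item For each $u\in\U^0(M)$ there is a surjective linear isometry $T$ of $M$ with $T(\one)=u$. Every such $T$ preserves invertibility and maps $\U^0(M)$ onto itself.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in $(a)$ holds because $a\mapsto[a]$ is contractive. Given unitaries $u,v,w$, pass to $M(u)$, so that $u=\one$, and choose a state with $\angle([\one],[w])=d(\one,w)$. The triangle inequality for $\angle$ then gives $d(u,w)\le d(u,v)+d(v,w)$.\smallskip

For $(b)$ we may again assume that $u=\one$. Both conditions say that $-1\notin\sigma(v)$. Then $v=e^{ih}$ with $\|h\|=d(\one,v)$, and $t\mapsto e^{ith}$ is the required path. Furthermore, the isometry $U_{e^{ih/2}}$ sends $\one$ to $v$. So the orbits of the isometry group in $\U(M)$ are open, which proves the first claim in $(c)$. The second holds because $T$ is a triple isomorphism and a homeomorphism.
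\end{proof}

We shall follow the spectrum of a unitary $u$ near $-1$ by means of the closed $2\pi$-periodic set
$$\Sigma(u)=\{\varphi\in\RR:-e^{i\varphi}\in\sigma(u)\}.$$

\begin{lemma}\label{l spectra}
Let $u,v\in\U(M)$ satisfy $d(u,v)\le\eps<\pi$, and let $\omega$ be a state with $\omega(u)=-e^{i\varphi}$. Then $\Sigma(v)$ meets $[\varphi-\eps,\varphi+\eps]$. If the intersection consists of a single endpoint $\psi$ of this interval, then $\omega(v)=-e^{i\psi}$. In particular, the Hausdorff distance between $\Sigma(u)$ and $\Sigma(v)$ is at most $d(u,v)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the probability measure on $\sigma(v)$ induced by $\omega$. Since $[u]=[-e^{i\varphi}\one]$,
$$\int\re(-e^{-i\varphi}\zeta)\,d\mu(\zeta)=\cos\angle([u],[v])\ge\cos\eps.$$
The integrand equals $\cos\eps$ at the endpoints of the arc $\{-e^{i\psi}:|\psi-\varphi|\le\eps\}$ and is strictly smaller outside this arc. All the assertions follow.
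\end{proof}

The Cayley transform
$$c(a)=e^{2i\arctan a}=2(\one-ia)^{-1}-\one$$
is a homeomorphism from $M_{sa}$ onto $\{u\in\U(M):d(\one,u)<\pi\}$. Applying \eqref{eq Hua} to $\one-ia$ and $\one-ib$ we see that
\begin{equation}\label{eq Cayley}
c(a)-c(b)\text{ is invertible}\iff a-b\text{ is invertible}.
\end{equation}
Put
$$\mathcal B(M)=\{h\in M_{sa}:h\text{ is invertible and }\|h\|<\pi\}.$$
For C$^*$-algebras the next lemma is a theorem of H. Lin \cite{Lin}. We include a proof that covers the Jordan case.

\begin{lemma}\label{l Lin}
If $M$ has real rank zero, then $e^{i\mathcal B(M)}$ is dense in $\U^0(M)$. Consequently, the unitaries with finite spectrum are dense in $\U^0(M)$, and for every $\delta>0$ any two points of $\U^0(M)$ are joined by a path of $d$-length less than $\pi+\delta$.
\end{lemma}

\begin{proof}
Let $S\subseteq\U^0(M)$ be the closure of $e^{i\mathcal B(M)}$. By real rank zero, $S$ contains every unitary at $d$-distance less than $\pi$ from $\one$.\smallskip

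Suppose that $u\in\U(M)$ and $d(u,e^{ih})<\pi/2$ for some $h\in\mathcal B(M)$. The unitary $y=i\sgn(h)\in\U^0(M)$ satisfies $d(y,e^{ih})\le\pi/2$ and $d(y,-\one)=\pi/2$. Hence $u$ and $-\one$ are at distance less than $\pi$ from $y$. Take an isometry $T$ with $T(\one)=y$, and write $u=Tc(a)$ and $-\one=Tc(b)$. Choose self-adjoint $a_n\to a$ with $a_n-b$ invertible. By \eqref{eq Cayley}, $Tc(a_n)+\one$ is invertible, so $Tc(a_n)\in S$. Thus $u\in S$.\smallskip

This shows that $S$ is open and closed in $\U(M)$, so $S=\U^0(M)$. The last two assertions follow from this and Lemma \ref{l metric}.
\end{proof}

Let $M_\infty=\ell_\infty(M)/c_0(M)$. This unital JB$^*$-algebra contains $M$ as the classes of constant sequences. Continuous functions of self-adjoint or unitary sequences are computed termwise. The following lemma contains the deformation mentioned in the introduction.

\begin{lemma}\label{l loop}
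Let $h,h'\in M_\infty$ be the classes of sequences $(h_n),(h_n')$ in $\mathcal B(M)$, and suppose that $e^{ih}=e^{ih'}$. Let $f$ be a non-expansive map from $e^{i(M_\infty)_{sa}}$ into the unit sphere of a real Hilbert space such that
$$f(e^{ih})=-f(\one)\qquad\text{and}\qquad f(e^{ih'/2})=-f(e^{ih/2}).$$
Then $f(-\one)=-f(\one)$.
\end{lemma}

\begin{proof}
Let $s$ and $s'$ be the classes of $(\sgn h_n)$ and $(\sgn h'_n)$. Both $h$ and $s$ are continuous functions of $h+s$, and both $h'$ and $s'$ are continuous functions of $h'+s'$. By the Shirshov--Cohn theorem, we may carry out all computations with these four elements in a unital JB$^*$-subalgebra of $M_\infty$ represented in some $B(H)$.\smallskip

Put $\alpha=\arccos\re e^{ih}=|h|=|h'|$. The symmetries $s,s'$ commute with $\alpha$, and $h=s\alpha$, $h'=s'\alpha$. Moreover, $s\sin\alpha=\im e^{ih}=s'\sin\alpha$. So $s$ and $s'$ agree on the spectral subspace of $\alpha$ corresponding to $(0,\pi)$. Define
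$$s_1=s,\qquad s_2=s\cos^2(\alpha/2)+s'\sin^2(\alpha/2).$$
The element $s_2$ belongs to our subalgebra. It agrees with $s$ on the spectral subspace of $[0,\pi)$ and with $s'$ on that of $(0,\pi]$. Hence $s_2$ is a symmetry commuting with $\alpha$, and $s_2\alpha=h'$.\smallskip

For a continuous real function $\chi$ on $[0,\pi]$ put $P_j(\chi)=e^{is_j\chi(\alpha)}$. Then
$$d(P_j(\chi),P_j(\chi'))\le\|\chi-\chi'\|_\infty,\qquad P_1(\chi)=P_2(\chi)\ \text{ if }\chi(\pi)=\pi.$$
We claim the following.
\begin{enumerate}
\item[$(*)$] If $\chi_0,\chi_1,\chi_2$ are at mutual distance at most $\pi/2$, and both $f(P_j(\chi_1))$ and $f(P_j(\chi_2))$ are orthogonal to $f(P_j(\chi_0))$, then $f(P_j(\chi_1))=f(P_j(\chi_2))$.
\end{enumerate}
Indeed, $\psi=\max\{\chi_0,\chi_1,\chi_2\}-\pi/4$ is within $\pi/4$ of all three functions. By (H2), both vectors equal $\sqrt2f(P_j(\psi))-f(P_j(\chi_0))$.\smallskip

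Write $t$ for the identity function on $[0,\pi]$, and put $\xi=f(\one)$ and $\zeta=f(e^{ih/2})$. The points $P_j(t/2)$ and $P_j(\pi/2)$ are within $\pi/2$ of both $P_j(0)=\one$ and $P_j(t)=e^{ih}$. Their images are thus at angle at most $\pi/2$ from $\xi$ and from $-\xi$, so they are orthogonal to $\xi$. By $(*)$ with $\chi_0=0$,
$$f(P_1(\pi/2))=f(e^{ih/2})=\zeta,\qquad f(P_2(\pi/2))=f(e^{ih'/2})=-\zeta.$$

Now let $0\le\chi\le\pi$ with $\chi(\pi)=\pi$. The point $P_1(\chi)=P_2(\chi)$ is within $\pi/2$ of both $P_1(\pi/2)$ and $P_2(\pi/2)$, so its image is orthogonal to $\zeta$. Two applications of $(*)$ with $\chi_0=\pi/2$ give
$$-\xi=f(P_1(t))=f\big(P_1(\tfrac{t+\pi}2)\big)=f(P_1(\pi))=f(-\one).\qedhere$$
\end{proof}

A map $\Delta$ on $\U^0(M)$ is called \emph{odd} if $\Delta(-u)=-\Delta(u)$ for all $u$. The first stage of our argument needs no assumption on the range.

\begin{theorem}\label{t odd}
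Let $M$ and $N$ be unital JB$^*$-algebras, $M$ of real rank zero. Every odd non-expansive map $\Delta:\U^0(M)\to\U(N)$ extends uniquely to a bounded real linear map $\Psi:M\to N$.
\end{theorem}

\begin{proof}
For an odd non-expansive map $\Gamma:\U^0(M)\to\U(N)$ and a projection $p\in M$, put
$$A_\Gamma(p)=\tfrac12\big(\Gamma(\one)-\Gamma(\one-2p)\big),\qquad B_\Gamma(p)=\tfrac12\big(\Gamma(i\one)-\Gamma(i(\one-2p))\big).$$
We first show that, for orthogonal projections $p_1,\dots,p_n$ with sum $\one$,
\begin{equation}\label{eq torus}
\Gamma\Big(\sum_{j}e^{i\theta_j}p_j\Big)=\sum_{j}\big(\cos\theta_j\,A_\Gamma(p_j)+\sin\theta_j\,B_\Gamma(p_j)\big)\qquad(\theta\in\RR^n).
\end{equation}
Denote the left-hand side by $g(\theta)$, and let $\sigma\in\{-1,1\}^n$. The curve $\gamma(t)=g(\theta+t\sigma)$ is $1$-Lipschitz for $d$ and satisfies $\gamma(t+\pi)=-\gamma(t)$. Applying (H1) in $H_\omega$ for every state $\omega$ of $N$, we get $\gamma(t)=\cos t\,\gamma(0)+\sin t\,\gamma(\pi/2)$, first on $[0,\pi]$ and then on $\RR$. Therefore
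$$g(\theta+t\sigma)+g(\theta-t\sigma)=2\cos t\;g(\theta).$$
If the Fourier coefficient of $g$ at $m\in\ZZ^n$ is non-zero, it follows that $|m\cdot\sigma|=1$ for all $\sigma$. Choosing $\sigma_jm_j=|m_j|$ gives $\sum_j|m_j|=1$. So $g(\theta)=\sum_j(\cos\theta_j\,a_j+\sin\theta_j\,b_j)$ for some $a_j,b_j\in N$. Evaluation at the points defining $A_\Gamma(p_j)$ and $B_\Gamma(p_j)$ proves \eqref{eq torus}. In particular,
\begin{equation}\label{eq first order}
\|\Gamma(e^{itp})-\Gamma(\one)-tB_\Gamma(p)\|\le t^2\qquad(|t|\le1).
\end{equation}

Next let $p_1,\dots,p_n$ be arbitrary projections, and let $\lambda_1,\dots,\lambda_n\in\RR$. Consider the surjective linear isometries
$$S_0(t)=\mathrm{Id},\qquad S_k(t)=S_{k-1}(t)\,U_{e^{it\lambda_kp_k/2}}\qquad(1\le k\le n).$$
They preserve $\U^0(M)$. As $t\to0$ we have $\|S_k(t)-\mathrm{Id}\|=O(t)$ and
$$S_n(t)\one=\one+it\sum_k\lambda_kp_k+O(t^2).$$
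The map $\Gamma=\Delta\circ S_{k-1}(t)$ is odd and non-expansive, and $\|B_\Gamma(p_k)-B_\Delta(p_k)\|\le\|S_{k-1}(t)-\mathrm{Id}\|$. By \eqref{eq first order},
$$\Delta(S_k(t)\one)-\Delta(S_{k-1}(t)\one)=\Gamma(e^{it\lambda_kp_k})-\Gamma(\one)=t\lambda_kB_\Delta(p_k)+O(t^2).$$
Sum over $k$, use that $\Delta$ is non-expansive, divide by $t$ and let $t\to0$. We obtain
$$\Big\|\sum_k\lambda_kB_\Delta(p_k)\Big\|\le\Big\|\sum_k\lambda_kp_k\Big\|.$$
The projections span a dense subspace of $M_{sa}$, so $B_\Delta$ extends to a real linear contraction $B:M_{sa}\to N$. The same argument for $u\mapsto\Delta(-iu)$ extends $A_\Delta$ to a real linear contraction $A:M_{sa}\to N$.\smallskip

Define $\Psi(a+ib)=A(a)+B(b)$ for $a,b\in M_{sa}$. By \eqref{eq torus}, $\Psi$ agrees with $\Delta$ on the unitaries with finite spectrum, and hence on $\U^0(M)$ by Lemma \ref{l Lin}. It is unique because $\U^0(M)$ spans $M$.
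\end{proof}

Real linear maps preserving unitaries need not be of Jordan type (see \cite{CWY}), but complex linear ones are, as in \cite{RuDye}. This gives a metric description of Jordan $^*$-homomorphisms.

\begin{corollary}\label{c complex}
Let $M$ and $N$ be unital JB$^*$-algebras, $M$ of real rank zero. A non-expansive map $\Delta:\U^0(M)\to\U(N)$ with $\Delta(\one)=\one$ and $\Delta(iu)=i\Delta(u)$ for all $u$ is the restriction of a Jordan $^*$-homomorphism.
\end{corollary}

\begin{proof}
The map $\Delta$ is odd, and its extension $\Psi$ is complex linear. For $h\in M_{sa}$, expand the identity $\Psi(e^{ith})\circ\Psi(e^{ith})^*=\one$ in powers of $t$. The first order terms give $\Psi(h)^*=\Psi(h)$, and the second order terms give $\Psi(h^2)=\Psi(h)^2$.
\end{proof}

\section{Non-expansive maps between sets of unitaries}

We now prove that a non-expansive map with a large range is odd. The first step shows that spectrum can cross $-1$ in the positive direction only at special points.\smallskip

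Let $\Delta:\U^0(M)\to\U^0(N)$ be non-expansive with $\Delta(\one)=\one$. We call $z\in\U^0(M)$ \emph{critical} if there is a state $\omega$ of $N$ such that
$$\omega(\Delta(z))=-1\qquad\text{and}\qquad\omega(\Delta(-\one))=-1.$$

\begin{proposition}\label{p barrier}
Let $\Delta$ be as above, with $M$ of real rank zero, and let $0<\tau<\pi$. Let $z:[0,1]\to\U^0(M)$ be a continuous path with $z(0)=\one$. Suppose that, for every $t$, the point $z(t)$ is not critical and $\tau\notin\Sigma(\Delta(z(t)))$. Then
$$\Sigma(\Delta(z(t)))\cap(0,\tau]=\emptyset\qquad(0\le t\le1).$$
\end{proposition}

\begin{proof}
Put $\eps=\tau/4$. For $h\in\mathcal B(M)$ define
$$y(h)=\Delta\big(e^{i(1-\eps/\pi)h}\big).$$
Then $d(\one,y(h))<\pi-\eps$ and $d(y(h),\Delta(e^{ih}))<\eps$. In particular, $\Sigma(y(h))$ misses $[-\eps,\eps]$. Call $h$ \emph{good} if $\Sigma(y(h))$ misses $[-\eps,2\eps]$, and \emph{bad} otherwise. For bad $h$ the set $\Sigma(y(h))$ meets $[\eps,2\eps]$.\smallskip

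Let $G$ be the closure of $\{e^{ih}:h\text{ good}\}$ and $K$ the closure of $\{e^{ih}:h\text{ bad}\}$. By Lemma \ref{l Lin}, $G\cup K=\U^0(M)$. Small positive multiples of $\one$ are good, so $\one\in G$.\smallskip

\emph{Step 1. If $z([0,t_0])\subseteq G$, then $\Sigma(\Delta(z(t)))$ misses $(0,\tau]$ for all $t\le t_0$.}\smallskip

For good $h$, Lemma \ref{l spectra} shows that $\Sigma(\Delta(e^{ih}))$ misses $[0,\eps]$. By the same lemma, $\Sigma(\Delta(x))$ misses $(0,\eps)$ for every $x\in G$. So for $t\le t_0$ the set $\Sigma(\Delta(z(t)))$ contains neither $\eps/2$ nor $\tau$. Since it depends continuously on $t$, the set of $t\le t_0$ for which it meets $[\eps/2,\tau]$ is both open and closed. This set does not contain $0$, so it is empty.\smallskip

\emph{Step 2. If $x\in G\cap K$ and $\Sigma(\Delta(x))$ misses $(0,\tau]$, then $x$ is critical.}\smallskip

Choose good $h_n$ and bad $h_n'$ such that $e^{ih_n}\to x$ and $e^{ih_n'}\to x$. Let $h,h'\in M_\infty$ be their classes, so that $e^{ih}=e^{ih'}=x$. Applying $\Delta$ termwise gives a non-expansive map $\Delta_\infty$ from the classes of sequences in $\U^0(M)$ into $\U(N_\infty)$. Its domain contains $e^{i(M_\infty)_{sa}}$.\smallskip

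Let $y,y'\in\U(N_\infty)$ be the classes of $(y(h_n))$ and $(y(h_n'))$, and put $w=\Delta(x)$. Then $d(y,w)\le\eps$ and $d(y',w)\le\eps$. By the termwise functional calculus,
$$\Sigma(y)\cap(-\eps,2\eps)=\emptyset,\qquad\Sigma(y')\cap[\eps,2\eps]\ne\emptyset.$$
Take a state $\omega$ of $N_\infty$ with $\omega(y')=-e^{i\varphi}$ for some $\varphi\in[\eps,2\eps]$. By Lemma \ref{l spectra}, $\Sigma(w)$ meets $[\varphi-\eps,\varphi+\eps]\subseteq[0,3\eps]$. As $\Sigma(w)$ misses $(0,4\eps]$, we must have $\varphi=\eps$, and the intersection is $\{0\}$. Hence $\omega(w)=-1$. The same lemma applied to $w$ and $y$ gives $\omega(y)=-e^{-i\eps}$. In summary,
$$[w]=-[\one],\qquad[y]=[-e^{-i\eps}\one],\qquad[y']=[-e^{i\eps}\one]\qquad\text{in }H_\omega.$$

Put $f(u)=[\Delta_\infty(u)]$. The curves $t\mapsto f(e^{ith/\pi})$ and $t\mapsto f(e^{ith'/\pi})$, for $0\le t\le\pi$, are $1$-Lipschitz and join $[\one]$ to $-[\one]$. At time $\pi-\eps$ they pass through $[y]$ and $[y']$, respectively. By (H1) they are the curves $[e^{it}\one]$ and $[e^{-it}\one]$. In particular,
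$$f(e^{ih/2})=[i\one]=-f(e^{ih'/2}).$$
Lemma \ref{l loop} yields $f(-\one)=-[\one]$, that is, $\omega(\Delta(-\one))=-1$. The restriction of $\omega$ to $N$ shows that $x$ is critical.\smallskip

\emph{Step 3. Conclusion.} Let $t_0$ be the largest number such that $z([0,t_0])\subseteq G$. By Steps 1 and 2, $z(t_0)\notin K$. The complement of $K$ is open and contained in $G$, so $t_0=1$. Step 1 completes the proof.
\end{proof}

The next argument forces a crossing along a path that has no critical points. This is where the constant $\sqrt2$ enters.

\begin{proposition}\label{p oddness}
Let $M$ and $N$ be unital JB$^*$-algebras, $M$ of real rank zero. Every non-expansive map $\Delta:\U^0(M)\to\U^0(N)$ with $\rho(\Delta)<\sqrt2$ is odd.
\end{proposition}

\begin{proof}
Given $u\in\U^0(M)$, Lemma \ref{l metric}$(c)$ provides isometries $S$ of $M$ and $T$ of $N$ with $S(\one)=u$ and $T(\one)=\Delta(u)$. The map $T^{-1}\Delta S$ satisfies the same hypotheses as $\Delta$. It therefore suffices to assume $\Delta(\one)=\one$ and prove $\Delta(-\one)=-\one$.\smallskip

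Suppose that $\Delta(-\one)\neq-\one$. Then $\one+\re\Delta(-\one)$ is a non-zero positive element. Let $k$ be its multiple of norm one. Thus $0\le k\le\one$ and $1\in\sigma(k)$. Every state $\omega$ with $\omega(\Delta(-\one))=-1$ satisfies $\omega(k)=0$.\smallskip

Let $r=2\arcsin(\rho(\Delta)/2)<\pi/2$, and fix $\tau>0$ with $r+6\tau<\pi/2$. Consider the path
$$v(t)=\exp\big(i(2\tau\one+t(2\pi-2\tau)k)\big)\in\U^0(N)\qquad(0\le t\le1).$$
Choose $0=t_0<\dots<t_m=1$ so that each $v([t_{j-1},t_j])$ has $d$-diameter at most $\tau$. Put $x_0=\one$ and choose $x_1,\dots,x_m\in\U^0(M)$ so that
$$d(\Delta(x_j),v(t_j))\le r+2\tau\qquad(0\le j\le m).$$
By Lemma \ref{l Lin}, we can join $x_{j-1}$ to $x_j$ by a path of length less than $\pi+2\tau$, parametrized on $[t_{j-1},t_j]$. Each of its points is within $\pi/2+\tau$ of one of its endpoints. Let $z:[0,1]\to\U^0(M)$ be the concatenation of these paths, and put $w(t)=\Delta(z(t))$. Then
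\begin{equation}\label{eq shadow}
d(w(t),v(t))\le\Big(\frac\pi2+\tau\Big)+(r+2\tau)+\tau<\pi-2\tau\qquad(0\le t\le1).
\end{equation}

No point $z(t)$ is critical. Otherwise some state $\omega$ would satisfy $\omega(w(t))=-1$ and $\omega(k)=0$. Since $k\ge0$, the latter gives $\omega(v(t))=e^{2i\tau}$. The angle between $[w(t)]$ and $[v(t)]$ would then be $\pi-2\tau$, contrary to \eqref{eq shadow}.\smallskip

Put $C=\tan\frac{\pi-\tau}2$ and
$$b(t)=c^{-1}\big(-e^{-i\tau}v(t)\big)=\tan\tfrac12\big((\tau-\pi)\one+t(2\pi-2\tau)k\big).$$
Then
\begin{equation}\label{eq b}
-C\one\le b(t)\le C\one,\qquad b(0)=-C\one,\qquad C\in\sigma(b(1)).
\end{equation}
Let $J$ be the set of $t\in[0,1]$ such that $\tau\notin\Sigma(w(t'))$ for all $t'\le t$. It is a relatively open interval containing $0$. On $J$ we have the continuous self-adjoint path
$$a(t)=c^{-1}\big(e^{-i\tau}w(t)\big).$$
For $t\in J$, Proposition \ref{p barrier} applied to $z|_{[0,t]}$ shows that $\Sigma(w(t))$ misses $(0,\tau]$. Equivalently, $\sigma(e^{-i\tau}w(t))$ misses $\{e^{i\psi}:\pi-\tau<\psi\le\pi\}$. Hence $a(t)\le C\one$.\smallskip

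On the other hand,
$$c(a(t))-c(b(t))=e^{-i\tau}(w(t)+v(t))$$
is invertible by \eqref{eq shadow} and Lemma \ref{l metric}$(b)$. By \eqref{eq Cayley}, $a(t)-b(t)$ is invertible for all $t\in J$. At $t=0$ it equals $(C-\tan\frac\tau2)\one$, which is positive. The minimum of its spectrum is continuous and never vanishes, so $a(t)-b(t)$ is positive throughout $J$. Thus
$$-C\one\le b(t)\le a(t)\le C\one\qquad(t\in J).$$
It follows that $d(\one,e^{-i\tau}w(t))\le\pi-\tau$ on $J$, and hence on its closure. So $J$ is closed, and $J=[0,1]$.\smallskip

Finally, $C\one-b(1)\ge a(1)-b(1)$, and the right-hand side is positive and invertible. So $C\one-b(1)$ is invertible, which contradicts \eqref{eq b}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t main}
Let $M$ and $N$ be unital JB$^*$-algebras, $M$ of real rank zero, and let $\Delta:\U^0(M)\to\U^0(N)$ be a non-expansive map with $\rho(\Delta)<\sqrt2$. Let $T$ be any surjective linear isometry of $N$ with $T(\one)=\Delta(\one)$. Then there are a central projection $p\in N$ and a surjective Jordan $^*$-homomorphism $\Phi:M\to N$ such that
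$$\Delta(u)=T\big(p\circ\Phi(u)+(\one-p)\circ\Phi(u)^*\big)\qquad(u\in\U^0(M)).$$
In particular, $\Delta$ is surjective and extends uniquely to a surjective real linear triple homomorphism from $M$ onto $N$.
\end{theorem}

\begin{proof}
Such a $T$ exists by Lemma \ref{l metric}$(c)$. Replacing $\Delta$ by $T^{-1}\Delta$, we may assume that $\Delta(\one)=\one$ and $T=\mathrm{Id}$. By Proposition \ref{p oddness} and Theorem \ref{t odd}, $\Delta$ extends uniquely to a bounded real linear map $\Psi:M\to N$.\smallskip

We claim that $\Psi$ has dense range. Fix $r<\pi/2$ such that every $v\in\U^0(N)$ satisfies $d(v,w)\le r$ for some $w$ in the range of $\Delta$. The functional calculus in $N(w)$ gives $\|v-(\cos r)w\|\le\sin r$. By the Russo--Dye--Wright--Youngson theorem, every point of the unit ball of $N$ is at distance at most $\sin r<1$ from the real subspace $\Psi(M)$. Riesz's lemma proves the claim.\smallskip

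Write $\Psi=\Psi_++\Psi_-$, where
$$\Psi_\pm(x)=\tfrac12\big(\Psi(x)\mp i\Psi(ix)\big).$$
The map $\Psi_+$ is complex linear and $\Psi_-$ is conjugate linear. The unitary $\Delta(i\one)$ is within $\pi/2$ of both $\one$ and $-\one$, so its spectrum lies in $\{i,-i\}$. Hence $\Delta(i\one)=i(p-q)$ for a projection $p\in N$ and $q=\one-p$. Thus $\Psi_+(\one)=p$ and $\Psi_-(\one)=q$.\smallskip

For $u\in\U^0(M)$ and $\lambda\in\TT$, the element $\Delta(\lambda u)=\lambda\Psi_+(u)+\bar\lambda\Psi_-(u)$ is unitary, so $L(\Delta(\lambda u),\Delta(\lambda u))=\mathrm{Id}$. The coefficient of $\lambda^2$ in this identity gives
$$L(\Psi_+(u),\Psi_-(u))=0.$$
Taking $u=e^{ith}$ and differentiating at $t=0$, we obtain
\begin{equation}\label{eq L}
L(\Psi_+(x),q)+L(p,\Psi_-(x))=0
\end{equation}
for $x\in iM_{sa}$. The left-hand side is complex linear in $x$, so \eqref{eq L} holds for all $x\in M$.\smallskip

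Denote by $y_2,y_1,y_0$ the Peirce components of $y\in N$ relative to $p$. We have
$$\{y,q,q\}=y_0+\tfrac12y_1,\quad\{p,y,q\}=\tfrac12y_1^*,\quad\{y,q,p\}=0,\quad\{p,y,p\}=y_2^*.$$
Evaluating \eqref{eq L} at $q$ and at $p$ therefore gives
$$\Psi_+(x)_0=0,\qquad\Psi_+(x)_1=-\Psi_-(x)_1^*,\qquad\Psi_-(x)_2=0.$$
The middle identity shows that $\Psi(x)_1$ is skew-adjoint for every $x$. Since $\Psi$ has dense range, the complex subspace $N_1$ consists of skew-adjoint elements, so it is $\{0\}$. Thus $p$ is central, $\Psi_+(M)\subseteq N_2$ and $\Psi_-(M)\subseteq N_0$.\smallskip

The map $R(y)=p\circ y+q\circ y^*$ is an isometric real linear Jordan $^*$-automorphism of $N$ with $R^2=\mathrm{Id}$. The composition
$$\Phi(x)=R\Psi(x)=\Psi_+(x)+\Psi_-(x)^*$$
is complex linear and unital. By Corollary \ref{c complex} applied to $R\Delta$, it is a Jordan $^*$-homomorphism. Its range is dense and closed, so it is surjective. Moreover, $\Psi=R\Phi$, which is the required formula.\smallskip

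It remains to see that $\Delta$ is onto. For $u\in\U^0(M)$, the map $\Phi:M(u)\to N(\Phi(u))$ is a surjective Jordan $^*$-homomorphism. Lifting self-adjoint elements and exponentiating, we see that $\Phi(\U^0(M))$ contains every unitary at $d$-distance less than $\pi$ from $\Phi(u)$. So $\Phi(\U^0(M))$ is open and closed in $\U^0(N)$, and the two sets are equal.
\end{proof}

When $N$ is a C$^*$-algebra we can take $T(y)=\Delta(\one)y$, and the formula becomes
$$\Delta(u)=\Delta(\one)\big(p\,\Phi(u)+(\one-p)\,\Phi(u)^*\big).$$
We next show that real rank zero is exactly the right hypothesis.

\begin{theorem}\label{t characterization}
The following statements are equivalent for a unital JB$^*$-algebra $M$:
\begin{enumerate}[$(a)$]
\item $M$ has real rank zero;
\item For every unital JB$^*$-algebra $N$, every non-expansive map $\Delta:\U^0(M)\to\U^0(N)$ with $\rho(\Delta)<\sqrt2$ extends to a surjective real linear triple homomorphism from $M$ onto $N$;
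\item Every non-expansive map from $\U^0(M)$ onto $\TT$ has a real linear extension.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{t main} is the implication $(a)\Rightarrow(b)$, and $(b)\Rightarrow(c)$ follows by taking $N=\CC$.\smallskip

Suppose that $(a)$ fails. Choose $h\in M_{sa}$ and $\delta>0$ such that no invertible self-adjoint element lies within $2\delta$ of $h$. Put
$$m(t)=\max\{|t|,\delta\},\qquad g(t)=t/m(t),\qquad u=-e^{i\pi g(h)}\in\U^0(M).$$
We claim that
\begin{equation}\label{eq disjoint}
\max\{d(y,\one),d(y,u)\}=\pi\qquad(y\in\U^0(M)).
\end{equation}
If not, there is $y=c(b)$ such that $y-e^{i\pi g(h)}$ is invertible. Then $y-e^{i\pi\beta g(h)}$ is invertible for all $\beta<1$ close to $1$. Put $\kappa=\tan(\pi\beta/2)$ and $g_\beta=\kappa^{-1}\tan(\pi\beta g/2)$. By \eqref{eq Cayley}, $g_\beta(h)-\kappa^{-1}b$ is invertible, and hence so is the self-adjoint element
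$$U_{m(h)^{1/2}}\big(g_\beta(h)-\kappa^{-1}b\big)=(mg_\beta)(h)-\kappa^{-1}U_{m(h)^{1/2}}(b).$$
Now $m(t)g_\beta(t)=t$ for $|t|\ge\delta$. For $|t|<\delta$ this number lies in $[-\delta,\delta]$ and has the sign of $t$. So $\|(mg_\beta)(h)-h\|\le\delta$. Since $\kappa\to\infty$ as $\beta\to1$, we contradict the choice of $h$. This proves \eqref{eq disjoint}.\smallskip

Define $\theta(y)=d(y,u)-d(y,\one)$. By \eqref{eq disjoint}, $\theta(y)=\pi-d(y,\one)$ where $\theta\ge0$, and $\theta(y)=d(y,u)-\pi$ where $\theta\le0$. So $\theta$ is $1$-Lipschitz on each of these two sets. If $d(y,y')<\pi$ and $\theta(y)>0>\theta(y')$, then $\theta$ vanishes at some point of a shortest path from $y$ to $y'$. Hence $|\theta(y)-\theta(y')|\le d(y,y')$ whenever $d(y,y')<\pi$. It follows that $\Delta=e^{i\theta}$ is non-expansive. It maps $\U^0(M)$ onto $\TT$, because $\theta(\one)=\pi$ and $\theta(u)=-\pi$.\smallskip

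If $\Delta$ were odd, the continuous function $\theta(-y)-\theta(y)$ would take its values in $\pi+2\pi\ZZ$, and would be constant. This is impossible, since it changes sign when $y$ is replaced by $-y$. So $\Delta$ has no real linear extension, and $(c)$ fails.
\end{proof}

The first corollary is immediate from Theorem \ref{t main} and the last paragraph of its proof.

\begin{corollary}\label{c quotients}
Let $M$ and $N$ be unital JB$^*$-algebras, $M$ of real rank zero. The following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $N$ is Jordan $^*$-isomorphic to a quotient of $M$;
\item There is a non-expansive surjection from $\U^0(M)$ onto $\U^0(N)$;
\item There is a non-expansive map $\Delta:\U^0(M)\to\U^0(N)$ with $\rho(\Delta)<\sqrt2$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{c plastic}
Under the hypotheses of Theorem \ref{t main}, suppose that $\Delta$ is injective or that $M$ is simple. Then $\Delta$ extends to a surjective real linear isometry from $M$ onto $N$. In particular, every non-expansive bijection between the sets of unitaries of two JBW$^*$-algebras is an isometry.
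\end{corollary}

\begin{proof}
If $\ker\Phi\ne\{0\}$, then $M$ is not simple. In that case the kernel also contains a self-adjoint $h$ with $0<\|h\|<\pi$, and $\Delta(e^{ih})=\Delta(\one)$, so $\Delta$ is not injective. Under either assumption, therefore, $\Phi$ is a Jordan $^*$-isomorphism. Then $TR\Phi$ is a surjective real linear isometry extending $\Delta$.
\end{proof}

For example, a non-expansive self-map of the unitary group of a II$_1$ factor is either a surjective isometry, or its range misses balls of every radius less than $\sqrt2$.

\begin{remark}\label{r optimal}
The constant $\sqrt2$ cannot be improved for any $M$. The map $\Delta(u)=e^{id(\one,u)}$ from $\U^0(M)$ to $\TT$ is non-expansive, and its range is the closed upper half circle. So $\rho(\Delta)=\sqrt2$, while $\Delta(i\one)=\Delta(-i\one)=i$.\smallskip

The restriction to a single component is also necessary. Distinct components of $\U(M)$ are at norm distance $2$. If there is more than one, use the map above on $\U^0(M)$ and the map $u\mapsto e^{-id(u_0,u)}$, for a fixed $u_0\notin\U^0(M)$, elsewhere. The result is a non-linear non-expansive surjection from $\U(M)$ onto $\TT$. The choice of components does not matter, since the component of $u$ in $\U(M)$ is $\U^0(M(u))$.
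\end{remark}

\begin{remark}
Without real rank zero even plasticity can fail. Every unitary of $C[0,1]$ has the form $e^{if}$, with $f$ real, continuous and unique modulo $2\pi\ZZ$. The formula
$$\Delta(e^{if})=e^{i(f+f(0))/2}$$
defines a non-expansive bijection of $\U(C[0,1])$, with inverse $e^{ig}\mapsto e^{i(2g-g(0))}$. It fixes $\one$ and commutes with multiplication by $\TT$, but it is not an isometry. We do not know which algebras of positive real rank have a plastic principal component.
\end{remark}

\end{document}
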